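\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Betti numbers of two-ear graphs and compact graphs]{Betti numbers of two-ear graphs and compact graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Lu determined all multigraded Betti numbers of the edge rings of two-ear graphs (Definition~\ref{twoear}) and compact graphs (Definition~\ref{compact}). We give a short proof of their theorems. For both families, one exact sequence produces a free resolution of a squarefree initial ideal, and in this resolution the multidegree determines the homological degree. Hence nothing cancels on passing to the toric ideal. The proof uses neither normality nor canonical modules, and it gives a single closed formula for compact graphs of all three types.
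\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a finite simple graph $G$, and regard the vertices and the edges of $G$ as variables. Put $S=\KK[E(G)]$, and consider the homomorphism
\[
S\longrightarrow \KK[V(G)],\qquad f\longmapsto \bar f,
\]
that sends an edge $\{x,y\}$ to $xy$. Its image is the \emph{edge ring} $\KK[G]$, and its kernel is the \emph{toric ideal} $I_G$. We write multidegrees as monomials in the vertices, so that a monomial $f\in S$ has multidegree $\bar f$. A multidegree of total degree $2j$ corresponds to the standard degree $j$.

The Betti numbers of $\KK[G]$ over $S$ have been found for only a few kinds of graphs. The graded ones were computed for $\mathbf K_{2,d}$ by Biermann, O'Keefe and Van Tuyl \cite{BOV}, for $\mathbf K_{2,d}$ with an even path added by Galetto et al.\ \cite{GHK}, and for further graphs built from even paths and odd cycles by Lu and Zhou \cite{LZ}. Wang and Lu \cite{WL} obtained all multigraded Betti numbers for two-ear graphs and for compact graphs.

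The proof in \cite{WL} matches two bounds. The upper bound is the total Betti number of an initial ideal. The lower bound is collected from the last two steps of the resolutions for induced subgraphs. It requires normality, Hochster's theorem, duality, the facets of the edge cones and the generators of the canonical modules. For compact graphs of type~3 it also requires first syzygies of the canonical module. Much of this input is computed type by type in the earlier paper \cite{WL0}.

In this paper we show that no lower bound is needed, provided that the upper bound is computed in the multigrading. For both families, an initial ideal of $I_G$ has a form that we call \emph{nested}, and such an ideal has a free resolution whose shifts are given by a product formula. Each multidegree turns out to occur in only one homological degree. The Hilbert series then forces these shifts to be those of the minimal resolution of $\KK[G]$.

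The first family is treated in Theorem~\ref{mainear} and Corollary~\ref{corear}, which recover \cite[Theorem~4.18 and Corollary~4.22]{WL}. For the second family we prove the closed formula \eqref{formula}. From it we read off the main theorem, Theorem~\ref{main}, and Corollary~\ref{cormain}; these recover \cite[Theorem~6.10 and Corollary~6.11]{WL}. Apart from Koszul complexes and mapping cones, the only algebraic result we quote is the textbook Lemma~\ref{semi}.

The ingredients have clear precedents. The initial ideal for two-ear graphs is the one found by Hibi, Higashitani, Kimura and O'Keefe \cite{HHKO}. Initial ideals for compact graphs were found in \cite{WL0}, where their total Betti numbers were computed by splittings in the sense of Eliahou and Kervaire \cite{EK}; our exact sequence is of the kind that underlies such splittings. We verify both initial ideals directly. Excluding cancellation by a degree argument is a standard idea (see \cite{P}), and it was applied to edge rings, in the standard grading, in \cite[Lemma~2.6]{GHK} and \cite[Section~3]{LZ}. What we add is the common formula \eqref{F} and the observation that the grading by vertices separates its terms.

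Section~2 fixes notation and records three standard facts. Section~3 treats nested ideals, and Section~4 applies them to two-ear graphs. Section~5 describes compact graphs and their initial ideals, and Section~6 derives their Betti numbers.

\section{Preliminaries}

\subsection{Betti numbers}
For a finitely generated multigraded $S$-module $M$, put
\[
\beta_{i,\alpha}(M)=\dim_\KK\Tor_i^S(M,\KK)_\alpha,
\qquad
P_M(z)=\sum_{i,\alpha}\beta_{i,\alpha}(M)\,\alpha z^i .
\]
We write $\beta_{i,j}(M)$ and $\beta_i(M)$ for the graded and the total Betti numbers. The \emph{generating function} of a finite multigraded free resolution has one term $\alpha z^i$ for each basis element of multidegree $\alpha$ in homological degree $i$. For the minimal resolution of $M$ it is $P_M(z)$.

\begin{Lemma}\label{semi}
Let $J=\ini_<(I_G)$ for a monomial order $<$. Then
\[
\beta_{i,\alpha}(\KK[G])\le\beta_{i,\alpha}(S/J)\ \text{ for all } i,\alpha,
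\qquad\text{and}\qquad
P_{\KK[G]}(-1)=P_{S/J}(-1).
\]
\end{Lemma}

The inequality is \cite[Theorem~8.29]{MS}. The equality holds because $P_M(-1)/\prod_{e\in E(G)}(1-\bar e)$ is the multigraded Hilbert series of $M$, and the monomials outside $J$ form a basis of both rings.

\begin{Lemma}\label{criterion}
Let $J\subseteq\ini_<(I_G)$ be a monomial ideal. Suppose that whenever $p\ne q$ are monomials with $\bar p=\bar q$, one of them lies in $J$. Then $J=\ini_<(I_G)$.
\end{Lemma}

\begin{proof}
The monomials outside $J$ have distinct images, so they are linearly independent in $\KK[G]$. They include the monomials outside $\ini_<(I_G)$, which form a basis. Hence the two sets are equal.
\end{proof}

\subsection{Simple graphs and minimal cycles}
A \emph{minimal cycle} is an induced cycle, and $\ft(G)$ is the number of minimal cycles of $G$. We write $G[W]$ for the subgraph induced on $W$, $\Theta_G$ for the product of all vertices of $G$, and $\supp(\alpha)$ for the set of vertices dividing $\alpha$. As in \cite{WL}, the \emph{top support} of a graph $H$ is
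\[
\cN_H=\{\alpha\mid \beta_{i,\alpha}(\KK[H])\neq0\ \text{ for } i=\pdim(\KK[H])\},
\]
and $H$ is a \emph{top-Betti graph} if $\supp(\alpha)=V(H)$ for all $\alpha\in\cN_H$.

The next fact (see \cite[Corollary~2.5]{OHH}) serves only to restate our formulas in terms of induced subgraphs.

\begin{Lemma}\label{restrict}
If $H$ is an induced subgraph of $G$ and $\supp(\alpha)\subseteq V(H)$, then $\beta_{i,\alpha}(\KK[G])=\beta_{i,\alpha}(\KK[H])$ for all $i$.
\end{Lemma}

\begin{proof}
Every edge $e$ such that $\bar e$ divides $\alpha$ belongs to $H$. So the Koszul complexes of $\KK[G]$ and $\KK[H]$ on their edges, which compute the two $\Tor$ modules, coincide in multidegree $\alpha$.
\end{proof}

\section{Nested ideals}

This section contains the homological part of the proof.

\begin{Definition}\label{nested}
Let $a_1,\dots,a_n$ be monomials of $S$, and let $L_1,\dots,L_n$ be finite, possibly empty, sets of nonconstant monomials. Put
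\[
J_c=\sum_{d\ge c}a_d\,(L_d)\quad(1\le c\le n),\qquad J_{n+1}=0.
\]
We say that $J=J_1$ is \emph{nested} if, for every $c$,
\begin{enumerate}
\item[(i)] the elements of $L_c$ are pairwise coprime;
\item[(ii)] $a_c$ is coprime to $a_dy$ for all $d>c$ and $y\in L_d$;
\item[(iii)] $J_{c+1}\subseteq(L_c)$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{key}
Suppose that $J=\ini_<(I_G)$ is nested, and put
\begin{equation}\label{F}
F(z)=1+\sum_{c}\bar a_c\prod_{d<c}(1+z\bar a_d)\Bigl(\prod_{y\in L_c}(1+z\bar y)-1\Bigr).
\end{equation}
If no multidegree occurs in $F(z)$ with two different powers of $z$, then
\[
P_{\KK[G]}(z)=P_{S/J}(z)=F(z).
\]
\end{Proposition}

\begin{proof}
By (ii) we have $(a_c)\cap J_{c+1}=a_cJ_{c+1}$, and by (iii) this ideal lies in $a_c(L_c)$. Thus $a_c(L_c)\cap J_{c+1}=a_cJ_{c+1}$, and there is an exact sequence
\[
0\longrightarrow a_cJ_{c+1}\longrightarrow a_c(L_c)\oplus J_{c+1}\longrightarrow J_c\longrightarrow0 .
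\]
By (i), the ideal $(L_c)$ is resolved by a truncated Koszul complex. Hence, if $J_{c+1}$ has a free resolution with generating function $Q_{c+1}$, the mapping cone is a free resolution of $J_c$ with generating function
\[
Q_c=\frac{\bar a_c}{z}\Bigl(\prod_{y\in L_c}(1+z\bar y)-1\Bigr)+(1+z\bar a_c)\,Q_{c+1}.
\]
Starting from $Q_{n+1}=0$, we obtain a free resolution of $S/J$ with generating function $1+zQ_1=F(z)$.

By hypothesis, consecutive modules of this resolution have no shift in common. So it is minimal, and $P_{S/J}=F$. Now fix $\alpha$. The numbers $\beta_{i,\alpha}(S/J)$ vanish for all $i$ except possibly one value $i_0$. By the inequality in Lemma~\ref{semi}, $\beta_{i,\alpha}(\KK[G])$ also vanishes for $i\ne i_0$. The equality in Lemma~\ref{semi} then gives $\beta_{i_0,\alpha}(\KK[G])=\beta_{i_0,\alpha}(S/J)$.
\end{proof}

\section{Betti numbers of $\mathbf G_m$}

\begin{Definition}\label{twoear}
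For $m\geq1$, the \emph{two-ear graph} $\mathbf G_m$ has the vertices $v_1,v_2,x_1,x_2,y_1,y_2,u_1,\dots,u_{m-1}$ and the edges
\begin{gather*}
f_1=\{v_1,x_1\},\quad f_2=\{x_1,x_2\},\quad f_3=\{v_1,x_2\},\\
g_1=\{v_2,y_1\},\quad g_2=\{y_1,y_2\},\quad g_3=\{v_2,y_2\},\\
w=\{x_1,y_1\},\qquad e_{c,1}=\{v_1,u_c\},\quad e_{c,2}=\{v_2,u_c\}\quad(0<c<m).
\end{gather*}
\end{Definition}

Throughout this section $G=\mathbf G_m$. Define monomials $a_c,b_c$ by
\[
\begin{pmatrix}a_0&a_1&\cdots&a_m\\ b_0&b_1&\cdots&b_m\end{pmatrix}
=
\begin{pmatrix}f_1g_2&e_{1,1}&\cdots&e_{m-1,1}&wf_3\\ wg_3&e_{1,2}&\cdots&e_{m-1,2}&f_2g_1\end{pmatrix}.
\]
The edge $w$ occurs in $b_0$ and $a_m$, and every other edge occurs in exactly one entry. We have $\bar a_c=s_cv_1$ and $\bar b_c=s_cv_2$, where
\[
s_0=x_1y_1y_2,\qquad s_c=u_c\quad(0<c<m),\qquad s_m=x_1x_2y_1.
\]
Put $s_A=\prod_{c\in A}s_c$. Let $<$ be a lexicographic order whose largest variables are $f_1>e_{1,1}>\dots>e_{m-1,1}$. The following ideal is the one used in \cite{HHKO} and \cite[Section~4]{WL}.

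\begin{Lemma}\label{inear}
The ideal $\ini_<(I_G)$ equals $J=(a_cb_d\mid 0\le c<d\le m)$.
\end{Lemma}

\begin{proof}
For $c<d$, the binomial $a_cb_d-a_db_c\in I_G$ has initial term $a_cb_d$. Hence $J\subseteq\ini_<(I_G)$.

Let $p\ne q$ be monomials with $\bar p=\bar q$. Let $\lambda_0,\dots,\lambda_m$ be the exponents of $g_2,e_{1,1},\dots,e_{m-1,1},f_3$ in $p/q$, and let $\sigma$ be their sum. The Laurent monomial $h=(p/q)\prod_c(b_c/a_c)^{\lambda_c}$ involves none of these edges, and $\bar h=(v_2/v_1)^\sigma$. The vertices $y_2,u_c,x_2$ have degree $2$ and do not occur in $\bar h$, so $h$ does not involve $g_3,e_{c,2},f_2$ either. Since $x_1$ and $y_1$ do not occur in $\bar h$, we get $h=(f_1g_1/w)^k$ for some $k$. Then $(v_1v_2)^k=(v_2/v_1)^\sigma$, so $k=\sigma=0$.

Thus $p/q=\prod_c(a_c/b_c)^{\lambda_c}$, where the $\lambda_c$ have sum zero and are not all zero. After exchanging $p$ and $q$ if necessary, there are $c<d$ with $\lambda_c>0>\lambda_d$. Neither $a_c$ nor $b_d$ involves $w$, so $a_cb_d$ divides $p$. Now apply Lemma~\ref{criterion}.
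\end{proof}

\begin{Theorem}\label{mainear}
For $G=\mathbf G_m$ and $J=\ini_<(I_G)$, we have
\[
P_{\KK[G]}(z)=P_{S/J}(z)
=1+\sum_{\substack{A\subseteq\{0,\dots,m\}\\ |A|\ge2}}z^{|A|-1}s_A\sum_{\ell=1}^{|A|-1}v_1^{\ell}v_2^{|A|-\ell}.
\]
In particular, $\beta_i(\KK[G])=\beta_i(S/J)=i\binom{m+1}{i+1}$ for all $i\ge1$.
\end{Theorem}

\begin{proof}
The ideal $J$ is nested, with indices $0,\dots,m$ and $L_c=\{b_d\mid d>c\}$. Indeed, (i) and (ii) hold because $a_0,\dots,a_{m-1},b_1,\dots,b_m$ are pairwise coprime, and (iii) holds because the sets $L_c$ decrease.

The expansion of \eqref{F} has, besides $1$, one term for each set $A$ and each $c\in A$ other than $\max A$, namely
\[
z^{|A|-1}\prod_{d\in A,\ d\le c}\bar a_d\prod_{d\in A,\ d>c}\bar b_d .
\]
If $c$ is the $\ell$-th smallest element of $A$, this is $z^{|A|-1}s_Av_1^\ell v_2^{|A|-\ell}$. Each $s_c$ contains a vertex ($y_2$, $u_c$ or $x_2$) that occurs in no other $s_d$. So the multidegree determines $A$, and Proposition~\ref{key} applies.
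\end{proof}

\begin{Corollary}\label{corear}
For $i\ge1$, let $\cN_i(G)$ be the union of the sets $\cN_H$ over the top-Betti induced subgraphs $H$ of $G=\mathbf G_m$ with $\pdim(\KK[H])=i$. Then $\beta_{i,\alpha}(\KK[G])$ equals $1$ if $\alpha\in\cN_i(G)$, and $0$ otherwise.
\end{Corollary}

\begin{proof}
All coefficients in Theorem~\ref{mainear} are $0$ or $1$, so $\beta_{i,\alpha}(\KK[G])=1$ for $\alpha\in\cN_i(G)$ by Lemma~\ref{restrict}. Conversely, let $|A|=i+1$ and $H=G[\supp(s_Av_1v_2)]$. The terms supported in $V(H)$ are those indexed by subsets of $A$. By Lemma~\ref{restrict}, $\pdim(\KK[H])=i$ and
\[
\cN_H=\{s_Av_1^\ell v_2^{i+1-\ell}\mid1\le\ell\le i\}.
\]
Hence $H$ is a top-Betti graph, and all multidegrees indexed by $A$ lie in $\cN_i(G)$.
\end{proof}

The graph $H$ in this proof is a two-ear graph, a one-ear graph $\mathbf G_{i+1}\setminus x_2$, or $\mathbf K_{2,i+1}$, according as $A$ contains both, one or neither of $0$ and $m$.

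\begin{Example}
For $m=3$, the set $A=\{0,3\}$ gives $\beta_{1,4}(\KK[G])=1$, and the sets $\{0,1,2\}$ and $\{1,2,3\}$ give $\beta_{2,4}(\KK[G])=4$. So the standard degree, unlike the multidegree, does not determine the homological degree.
\end{Example}

\section{Compact graphs revisited}

\begin{Definition}\label{compact}
A connected simple graph is \emph{compact} if it has no vertex of degree less than $2$, has no even cycle, and satisfies the odd cycle condition: any two disjoint odd cycles are joined by an edge. Its \emph{type} is the number of its \emph{big} vertices, those of degree at least $3$. As in \cite{WL}, we exclude a single odd cycle, whose edge ring is a polynomial ring.
\end{Definition}

The next lemma restates the classification in \cite{WL0}. We include a short proof.

\begin{Lemma}\label{structure}
A compact graph $G$ is obtained from a graph $Z$, which is an edge or an odd cycle, by attaching odd cycles $C_1,\dots,C_n$, each at a single vertex of $Z$, called its \emph{root}. Distinct roots are adjacent, and there are at most three of them.
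\end{Lemma}

\begin{proof}
A $2$-connected graph other than a cycle contains three internally disjoint paths with the same ends, and two of these form an even cycle. So every block of $G$ is an edge or an odd cycle. The leaves of the block tree are cycles, since no vertex has degree $1$.

Given cut vertices $x\ne y$, extend the path between them in the block tree to a path between two leaves. Every path of $G$ joining these two odd cycles passes through both $x$ and $y$, so the odd cycle condition makes $\{x,y\}$ an edge. The cut vertices are therefore pairwise adjacent. They lie in one block $Z$, and there are at most three because $G$ has no $4$-cycle. Any other block shares at most one vertex with $Z$, so it contains exactly one cut vertex and is a leaf.
\end{proof}

The roots are the big vertices. In type~1, $Z$ is any one of the cycles. In type~2, it is the edge between the big vertices or a cycle through that edge. In type~3, it is the triangle on the big vertices. We have $\ft(G)=n+1$ if $Z$ is a cycle, and $\ft(G)=n$ if $Z$ is an edge.

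\begin{Notation}\label{notation}
Choose an edge $e_3=\{v_1,v_2\}$ of $Z$, containing all the roots if the type is $1$ or $2$. If $Z$ is a cycle, its other edges form a path of even length from $v_1$ to $v_2$. Let $v_3$ be the product of the inner vertices of this path; in type~3 it is the third root. Let $e_2$ and $e_1$ be the products of the odd-numbered and of the even-numbered edges of the path, respectively. Then
\[
\bar e_1=v_2v_3,\qquad \bar e_2=v_1v_3,\qquad \bar e_3=v_1v_2 .
\]
If $Z$ is an edge, then $e_1$, $e_2$ and $v_3$ are not defined, and every generator, binomial or term below that contains one of them is to be omitted.

Suppose that $C_c$ has root $v_j$. Number its edges consecutively, starting at the root. Let $a_c$ and $b_c$ be the products of the odd-numbered and of the even-numbered edges, respectively, and let $s_c$ be the product of the vertices of $C_c$ other than the root. Then
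\[
\bar a_c=s_cv_j^2,\qquad \bar b_c=s_c .
\]
Each edge of $G$ occurs in exactly one of the monomials $a_c,b_c,e_j$. Finally, for $C_c$ with root $v_j$, put
\[
L_c=\{e_j\}\cup\{b_d\mid d>c,\ C_d\text{ has root }v_j\}\cup\{a_d\mid d>c,\ C_d\text{ has another root}\}.
\]
\end{Notation}

Let $<$ be a lexicographic order in which the edges in $a_1$ are the largest variables, followed by those in $a_2,\dots,a_n$ in turn, and then by the rest.

\begin{Lemma}\label{incompact}
The ideal $\ini_<(I_G)$ equals $J=\sum_{c=1}^na_c(L_c)$. It is squarefree and nested.
\end{Lemma}

\begin{proof}
Throughout, $\{j,k,l\}=\{1,2,3\}$. If $C_c$ has root $v_j$ and $d>c$, then $I_G$ contains
\begin{align*}
&a_ce_j-b_ce_ke_l,\\
&a_cb_d-b_ca_d&&\text{if $C_d$ has root $v_j$},\\
&a_ca_d-b_cb_de_l^2&&\text{if $C_d$ has root $v_k$}.
\end{align*}
The first terms are the initial terms, so $J\subseteq\ini_<(I_G)$.

Suppose that $p\neq q$ are monomials outside $J$ with $\bar p=\bar q$. The two edges at a vertex of degree $2$ have opposite exponents in $p/q$. Hence
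\[
p/q=e_1^{\mu_1}e_2^{\mu_2}e_3^{\mu_3}\prod_c(a_c/b_c)^{\lambda_c}
\]
for some integers $\mu_j,\lambda_c$, where $\mu_1=\mu_2=0$ if $Z$ is an edge. Let $\Lambda_j$ be the sum of the $\lambda_c$ over the cycles $C_c$ with root $v_j$. The equation $\bar p=\bar q$ gives $2\Lambda_j+\mu_k+\mu_l=0$ for $j=1,2,3$, that is,
\begin{equation}\label{mu}
\mu_j=\Lambda_j-\Lambda_k-\Lambda_l .
\end{equation}
Since $p\ne q$, it follows that some $\lambda_c$ is nonzero. Exchanging $p$ and $q$ if necessary, assume $\lambda_c>0$, and let $v_j$ be the root of $C_c$.

If $C_d$ has root $v_j$, then $\lambda_d\ge0$. Otherwise $a_cb_d$ divides $p$ and $b_ca_d$ divides $q$, and one of these two products lies in $J$. If $C_d$ has another root, then $\lambda_d\le0$, since otherwise $a_ca_d\in J$ divides $p$. Therefore $\mu_j>0$ by \eqref{mu}. If $Z$ is an edge, this contradicts $\mu_1=\mu_2=0$. If $Z$ is a cycle, then $a_ce_j\in J$ divides $p$, again a contradiction. By Lemma~\ref{criterion}, $J=\ini_<(I_G)$.

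The monomials $a_c,b_c,e_j$ are squarefree and pairwise coprime. So $J$ is squarefree and satisfies (i) and (ii) of Definition~\ref{nested}. For (iii), let $d>c$. If $C_c$ and $C_d$ have the same root, then $L_d\subseteq L_c$; if not, then $a_d\in L_c$. In both cases $a_d(L_d)\subseteq(L_c)$.
\end{proof}

\section{Betti numbers of compact graphs}

\subsection{A formula for all types}
Keep Notation~\ref{notation}. For $A\subseteq[n]=\{1,\dots,n\}$, put $\alpha_A=\prod_{c\in A}\bar a_c$, and let $m_j(A)$ be the number of $c\in A$ such that $C_c$ has root $v_j$.

\begin{Proposition}\label{closed}
For a compact graph $G$ and $J=\ini_<(I_G)$, both $P_{\KK[G]}(z)$ and $P_{S/J}(z)$ are equal to
\begin{equation}\label{formula}
1+\sum_{\emptyset\ne A\subseteq[n]}z^{|A|-1}\alpha_A
\Biggl(-1+\sum_{j=1}^3(1+z\bar e_j)\sum_{r=0}^{m_j(A)-1}v_j^{-2r}\Biggr).
\end{equation}
\end{Proposition}

\begin{proof}
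We expand \eqref{F}. Suppose that $C_c$ has root $v_j$. The product
\[
\bar a_c\prod_{d<c}(1+z\bar a_d)\prod_{y\in L_c}(1+z\bar y)
\]
consists of $\bar a_c(1+z\bar e_j)$ and one factor for each $d\ne c$. This factor is $1+z\bar a_dv_j^{-2}$ if $d>c$ and $C_d$ has root $v_j$, and it is $1+z\bar a_d$ otherwise. So the product equals
\[
(1+z\bar e_j)\sum_{A\ni c}z^{|A|-1}\alpha_A\,v_j^{-2r(A,c)},
\]
where $r(A,c)$ counts the $d\in A$ such that $d>c$ and $C_d$ has root $v_j$. For fixed $A$ and $j$, as $c$ varies, $r(A,c)$ takes each of the values $0,\dots,m_j(A)-1$ once. The subtracted products $\bar a_c\prod_{d<c}(1+z\bar a_d)$ contain $z^{|A|-1}\alpha_A$ once for each nonempty $A$, namely for $c=\max A$. Hence $F(z)$ is \eqref{formula}.

The multidegree $\alpha$ of a term determines $A$, as the set of $c$ such that $s_c$ divides $\alpha$. The term has a factor $z\bar e_j$ exactly when some vertex of $Z$ has odd exponent in $\alpha$. So $\alpha$ determines the power of $z$, and Proposition~\ref{key} applies by Lemma~\ref{incompact}.
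\end{proof}

\subsection{Types 1, 2 and 3}
Formula \eqref{formula} gives every multigraded Betti number. To put the answer in the form of \cite{WL}, we sort its terms by support. Write $m_j=m_j([n])$. In type~1, $m_1=\ft(G)-1$ if $v_1$ is the big vertex.

\begin{Definition}
For a compact graph $G$ of type~3, put
\begin{align*}
\cM_G^1&=\Bigl\{\Theta_G\,v_j^{2\ell-1}\prod_{k\ne j}v_k^{2m_k-1}\Bigm|1\le j\le3,\ 1\le\ell\le m_j-1\Bigr\},\\
\cM_G^2&=\bigl\{\Theta_G\,v_1^{2m_1-1}v_2^{2m_2-1}v_3^{2m_3-1}\bigr\}.
\end{align*}
\end{Definition}

\begin{Lemma}\label{full}
Let $G$ be a compact graph. Then $\pdim(\KK[G])=\ft(G)-1$, and
\[
\cN_G=
\begin{cases}
\bigl\{\Theta_G\,v_j^{2\ell-1}\prod_{k\ne j}v_k^{2m_k}\bigm|1\le j\le3,\ 1\le\ell\le m_j\bigr\}&\text{if $Z$ is a cycle},\\[3pt]
\bigl\{\Theta_G\,v_j^{2\ell-1}v_k^{2m_k-1}\bigm|\{j,k\}=\{1,2\},\ 1\le\ell\le m_j\bigr\}&\text{if $Z$ is an edge}.
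\end{cases}
\]
The nonzero numbers $\beta_{i,\alpha}(\KK[G])$ with $\supp(\alpha)=V(G)$ are exactly the following:
\begin{enumerate}
\item $\beta_{\ft(G)-1,\alpha}=1$ for $\alpha\in\cN_G$;
\item in type $3$ only, $\beta_{\ft(G)-2,\alpha}=1$ for $\alpha\in\cM_G^1$, and $\beta_{\ft(G)-2,\alpha}=2$ for $\alpha\in\cM_G^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In \eqref{formula}, the terms of full support and the terms with the highest power of $z$ all come from $A=[n]$. Put $\ell=m_j-r$.

The terms with a factor $z\bar e_j$ exist only if $Z$ is a cycle. They lie in homological degree $n=\ft(G)-1$. Their multidegrees $\alpha_{[n]}\bar e_jv_j^{-2r}$ are distinct and form the first set displayed.

The other terms lie in homological degree $n-1$ and have multidegrees $\alpha_{[n]}v_j^{-2r}$. Those with $r\ge1$ have coefficient $1$. The coefficient of $\alpha_{[n]}$ is the number of roots minus one. All these multidegrees have support $\bigcup_cV(C_c)$, which is $V(G)$ exactly when every vertex of $Z$ is a root. This happens in two cases. If $Z$ is an edge, then $n-1=\ft(G)-1$, and we get the second set displayed. If $G$ has type~3, then $n-1=\ft(G)-2$, and we get $\cM_G^1$ for $r\ge1$ and $\cM_G^2$ for $r=0$.
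\end{proof}

\begin{Theorem}\label{main}
Let $G$ be a compact graph and $i\ge1$. Let $\cN_i(G)$ be the union of the sets $\cN_H$ over the compact induced subgraphs $H$ with $\ft(H)=i+1$. Let $\cM_i^1(G)$ and $\cM_i^2(G)$ be the unions of the sets $\cM_H^1$ and $\cM_H^2$, respectively, over the compact induced subgraphs $H$ of type~$3$ with $\ft(H)=i+2$. All these unions are disjoint, and
\[
\beta_{i,\alpha}(\KK[G])=
\begin{cases}
2&\text{if }\alpha\in\cM_i^2(G),\\
1&\text{if }\alpha\in\cM_i^1(G)\sqcup\cN_i(G),\\
0&\text{otherwise}.
\end{cases}
\]
\end{Theorem}

\begin{proof}
Every element of $\cN_H$, $\cM_H^1$ or $\cM_H^2$ has support $V(H)$. So the unions are disjoint, and a given $\alpha$ can be contributed only by $H=G[\supp(\alpha)]$. If this graph $H$ is compact, the assertion follows from Lemma~\ref{restrict} and from Lemma~\ref{full} applied to $H$.

It remains to see that $H$ is compact whenever $\beta_{i,\alpha}(\KK[G])\neq0$. By \eqref{formula}, $\supp(\alpha)$ is then the union of the vertex sets of $i+1\ge2$ cycles: the $C_c$ with $c\in A$, together with $Z$ if a factor $z\bar e_j$ is present. So $H$ has minimum degree at least $2$, is not a single cycle, and is connected by the odd cycle condition. The other two conditions of Definition~\ref{compact} pass to induced subgraphs.
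\end{proof}

\begin{Corollary}\label{cormain}
Let $G$ be a compact graph, and let $J$ be the squarefree initial ideal of Lemma~\ref{incompact}. For $i\ge1$ and all $j$, both $\beta_{i,j}(\KK[G])$ and $\beta_{i,j}(S/J)$ are equal to
\[
\bigl|\{\alpha\in\cM_i^1(G)\sqcup\cN_i(G)\mid\deg\alpha=2j\}\bigr|
+2\,\bigl|\{\alpha\in\cM_i^2(G)\mid\deg\alpha=2j\}\bigr| .
\]
Moreover, $\beta_i(\KK[G])=\beta_i(S/J)=i\binom{\ft(G)}{i+1}$.
\end{Corollary}

\begin{proof}
The first claim follows from Proposition~\ref{closed} and Theorem~\ref{main}. For the second, set every vertex equal to $1$ in \eqref{formula}. The coefficient of $z^i$ becomes $i\binom n{i+1}$ if $Z$ is an edge, and $i\binom n{i+1}+i\binom ni=i\binom{n+1}{i+1}$ if $Z$ is a cycle.
\end{proof}

\begin{Example}
Let $G$ be the triangle on $v_1,v_2,v_3$ with a triangle $C_j$ attached at each $v_j$. The coefficient of $z^2$ in \eqref{formula} is
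\[
2\,s_1s_2s_3\,v_1^2v_2^2v_3^2+\sum_{(j,k,l)}s_js_k\,v_j^2v_k^3v_l ,
\]
where the sum runs over the six permutations of $(1,2,3)$. Thus $\beta_{2,5}(\KK[G])=6$ and $\beta_{2,6}(\KK[G])=2$, in agreement with \cite[Example~6.12]{WL}. The coefficient $2$ is the number of big vertices minus one, which explains why it occurs only in type~3.
\end{Example}

\end{document}
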